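# Closed solution for the interlayer modes of superconducting double layers, and modes that survive the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ladder equations for the c-axis polarization of a superconducting double layer are solved in elementary functions at zero temperature and for wide bands. The solution holds for any ratio of frequency or hopping to the gap, for band gaps of different size and either relative sign, and for any interlayer Coulomb interaction. The number of undamped modes below the pair-breaking threshold follows from the roots of one quadratic polynomial. It is at most three, and three can occur. If the gaps differ in size, an optically active mode stays below the threshold at arbitrarily strong Coulomb repulsion, in an explicit range of couplings that includes zero and attractive Josephson coupling. For gaps of equal size and hopping with nodes, the repulsion separates the two pairing types: it expels the mode for intralayer pairing, while for interlayer pairing the mode survives under an explicit condition.

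## I. Introduction

In a charged superconductor the Coulomb interaction lifts the phase mode to the plasma frequency [1]. Modes below the pair-breaking threshold must therefore avoid long-range charge fluctuations. Leggett's relative phase mode [2] and the Bardasis–Schrieffer mode [3] are the classic examples. A double layer also supports oscillations that are odd under exchange of the layers. These carry a dipole moment and appear in the c-axis conductivity, but they also charge the capacitor formed by the two layers.

Wu and Griffin [4] found relative phase and amplitude modes for layers coupled by pair tunneling. Forsthofer, Kind and Keller [5] added single-particle hopping $t$ and interlayer pairing. For gaps of equal size they obtained the mode frequencies by expanding in $t/\Delta$ and $\omega/\Delta$. Unequal gaps were treated numerically. Two peaks appeared for repulsive Josephson coupling and sufficiently weak Coulomb interaction. For attractive Josephson coupling and strong Coulomb interaction only a damped plasmon was found.

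The low-frequency formulas were later extended to superlattices [6], and the response was computed for d-wave pairing with retarded interactions [7]. In bilayers with spin-orbit coupling the phase mode was identified as an odd-parity Bardasis–Schrieffer mode [8,9]. Hackner and Brydon [9] concluded from calculations with equal gaps that the Coulomb interaction probably drives it into the continuum. Prasad [10] showed that for equal gaps, without pair tunneling or Coulomb interaction, the Gaussian phase kernel vanishes exactly at $2t$. None of these works gives a solution for unequal gaps that holds up to the threshold.

We use the model and the conserving approximation of Ref. [5], and go beyond these results in four respects:

1. We obtain the polarization function in closed form for arbitrary gaps, hopping and Coulomb interaction, Eq. (15).
2. We determine the stability boundary and the number of undamped modes, Eqs. (16) and (19).
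3. We show that unequal gaps allow a mode that no Coulomb interaction can expel, even for attractive Josephson coupling, Eqs. (21) and (22).
4. For anisotropic hopping we prove that the mode is expelled for intralayer pairing, Eq. (25), and find when it survives for interlayer pairing, Eq. (27).

Section II specifies the model. The vertex equations are solved in Sec. III and the modes are discussed in Sec. IV. Section V treats momentum-dependent hopping, and Sec. VI contains the conclusions.

## II. Nambu formalism

### A. Model

Let $\Psi_k$ be the four-component Nambu spinor of the antisymmetric band 1 and the symmetric band 2. We write $D^{lm}=\tau_l\sigma_m$, where $\tau$ acts on the band index and $\sigma$ on the Nambu index, and $\rho^{lm}_p=\sum_k\Psi^\dagger_{k+p}D^{lm}\Psi_k$. The Hamiltonian is [5]

$$
H=\sum_k\Psi_k^\dagger(\epsilon_kD^{03}-t_kD^{33})\Psi_k
+\frac12\sum_p\left(V\rho^{03}_p\rho^{03}_{-p}+\bar V\rho^{13}_p\rho^{13}_{-p}+J\rho^{33}_p\rho^{33}_{-p}\right).\tag{1}
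$$

Here $V_\parallel=V+\bar V$ and $V_\perp=V-\bar V$ are the intralayer and interlayer interactions, and $J$ is the Josephson coupling. They act for $|\epsilon_k-\mu|<\omega_c$ and are treated in the ladder approximation. We put $T=0$.

The interlayer polarization is $P=\rho_0^{13}$. It couples to the relative amplitude $A=\rho^{11}_0$, the current $j=\rho^{20}_0$ and the relative phase $\Phi=\rho^{12}_0$. The Coulomb energy $\bar vP^2/2$, with $\bar v\ge0$, is treated in the random phase approximation.

### B. Self-consistency equations

Band $i$ has the dispersion $\xi_i$, including exchange shifts, a real gap $\Delta_i\neq0$, and the energy $E_i=(\xi_i^2+\Delta_i^2)^{1/2}$. With $W=V+J$ and $I_i=\sum_k1/2E_i$, the gap equations are

$$
\Delta_1=-W\Delta_1I_1-\bar V\Delta_2I_2,\qquad \Delta_2=-W\Delta_2I_2-\bar V\Delta_1I_1 .\tag{2}
$$

Intralayer pairing dominates if $\Delta_1\Delta_2>0$, and interlayer pairing if $\Delta_1\Delta_2<0$. We use the abbreviations

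$$
\Delta_\pm=\Delta_2\pm\Delta_1,\qquad \Omega=|\Delta_1|+|\Delta_2|,\qquad r=\frac{\big||\Delta_2|-|\Delta_1|\big|}{\Omega},\qquad\lambda=\operatorname{artanh}r .
$$

The band splitting is $q=\xi_2-\xi_1\approx2t_k$. An interband pair of quasiparticles has energy $E=E_1+E_2$, and the threshold is $\omega_t=\min_kE$.

The pairing interaction in the odd channel is $g=V_\parallel-J$. We assume throughout that it is attractive. With $N_0$ the density of states per spin and layer, it enters through

$$
\Gamma=-\frac1{N_0}\left(\frac1g+\frac{I_1+I_2}{2}\right).\tag{3}
$$

Solving (2) for $I_1$ and $I_2$ gives, for any dispersion,

$$
\Gamma=\frac{-2J}{N_0(V_\parallel^2-J^2)}+\nu\frac{\Delta_-^2}{2\Delta_1\Delta_2},\qquad \nu=\frac{-\bar V}{N_0(W^2-\bar V^2)},\tag{4}
$$

$$
I_2-I_1=N_0\nu\left(\frac{\Delta_2}{\Delta_1}-\frac{\Delta_1}{\Delta_2}\right).\tag{5}
$$

For $W<-|\bar V|$ the ground state has $\nu\Delta_1\Delta_2\ge0$ [2,5]. Zero or attractive Josephson coupling then implies $\Gamma\ge0$.

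## III. Vertex equations

### A. Neutral and charged system

An interband fluctuation $X$ of the Nambu density matrix produces the self-energy

$$-(VD^{03}XD^{03}+\bar VD^{13}XD^{13}+JD^{33}XD^{33}).$$

The matrices belonging to $P,A,j,\Phi$ are eigenvectors of this map, with eigenvalues $-g,\ g,\ J-V_\perp,\ g$. The Coulomb term adds $4\bar v$ to the first eigenvalue. We define

$$
u=N_0(4\bar v-g),\qquad w=N_0(J-V_\perp),\qquad\kappa=u+w+uw .\tag{6}
$$

Then $u>0$, and we assume $w>-1$. By the weak coupling limit we mean $w\to0$ at fixed $u$ and $\Gamma$.

Put $\xi_i=E_i\cos\vartheta_i$, $\Delta_i=E_i\sin\vartheta_i$ and $\vartheta_\pm=(\vartheta_1\pm\vartheta_2)/2$. Up to constant phases, the amplitudes with which the four operators create an interband pair are

$$
c_P=\sin\vartheta_+,\quad c_A=\cos\vartheta_+,\quad c_j=\sin\vartheta_-,\quad c_\Phi=\cos\vartheta_- .\tag{7}
$$

The last two carry a factor $i$ relative to the first two, which we absorb into the vertices. The bubbles are then

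$$
\chi_{ab}=\frac1{N_0}\sum_k\frac{c_ac_b}{E^2-\omega^2}\times
\begin{cases}E,& a,b\in\{P,A\}\ \text{or}\ a,b\in\{j,\Phi\},\\ \omega,&\text{otherwise.}\end{cases}\tag{8}
$$

Summing the ladders gives the polarization function $\langle\!\langle P;P\rangle\!\rangle=-4N_0\Pi$, where

$$
\Pi=\frac1u-\frac{(M^{-1})_{PP}}{u^2},\qquad M=\operatorname{diag}\left(\frac1u,\frac1{N_0g},\frac1w,\frac1{N_0g}\right)+\chi .\tag{9}
$$

For $w=0$ the row and column $j$ are deleted. These are the vertex equations of Ref. [5] in symmetric form. For layer distance $d$, the conductivity is $\operatorname{Re}\sigma=N_0e^2d^2\omega\operatorname{Im}\Pi$.

An undamped mode is a null vector $v$ of $M(\omega)$ with $0<\omega<\omega_t$. It is optically active if $v_P\ne0$.

### B. Stability and counting of modes

At $\omega=0$ the matrix $M$ splits into the blocks $(P,A)$ and $(j,\Phi)$. The state is stable against odd fluctuations if, at $\omega=0$,

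$$
1+w\chi_{jj}>0,\qquad M_{AA}-\frac{M_{PA}^2}{M_{PP}}<0,\qquad M_{\Phi\Phi}-\frac{M_{j\Phi}^2}{M_{jj}}<0 .
$$

Let $n_+$ count the positive eigenvalues of a matrix, and let $\Theta$ be the step function with $\Theta(0)=0$. In Appendix B we prove that a stable state has

$$
n(\omega)=n_+\big(M(\omega)\big)-1-\Theta(w)\tag{10}
$$

modes below the frequency $\omega$. This holds for any dispersion. Since $1/u$ enters $M$ with a positive sign, $n(\omega)$ cannot increase with $u$.

### C. Solution in closed form

We now take a constant density of states and a constant splitting $q\ne0$. Corrections that vanish as powers of $1/\omega_c$ are dropped, and $\Delta_1,\Delta_2,q,\Gamma,u,w$ are treated as independent parameters. Section V A shows how unequal gaps arise from (1) in this limit.

The threshold is $\omega_t=(\Omega^2+q^2)^{1/2}$. Put $s=\omega^2-q^2$. All integrals reduce to the single function

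$$
B(s)=\frac{\alpha}{(1-r^2)\,\Omega^2\sin\alpha\cos\alpha},\qquad s=\Omega^2\left[r^2+(1-r^2)\sin^2\alpha\right].\tag{11}
$$

The angle $\alpha$ is imaginary for $s<r^2\Omega^2$ and reaches $\pi/2$ at the threshold. Above the threshold one continues to $s+i0$. With $B_0=B(0)=\lambda/r\Omega^2$ we define

$$
\begin{gathered}
b_\pm=\frac{(s-\Delta_\mp^2)B+\Delta_\mp^2B_0}{s},\qquad f_\pm=\Delta_\pm^2b_\pm,\qquad G=\frac{f_++f_--1}{s},\\
\gamma_\pm=\Gamma+\Delta_\mp^2B_0,\qquad d_\pm=\gamma_\pm-sb_\pm=\Gamma-(s-\Delta_\mp^2)B .
\end{gathered}\tag{12}
$$

The matrix elements, derived in Appendix A, are

$$
\begin{aligned}
M_{PP}&=1/u+f_++q^2G,& M_{P\Phi}&=\omega\Delta_+b_+,& M_{PA}&=-q\Delta_-b_-,\\
M_{jj}&=1/w+f_-+q^2G,& M_{j\Phi}&=q\Delta_+b_+,& M_{jA}&=-\omega\Delta_-b_-,\\
M_{Pj}&=\omega qG,\quad M_{A\Phi}=0,& M_{\Phi\Phi}&=-d_+,& M_{AA}&=-d_- .
\end{aligned}\tag{13}
$$

This matrix is invariant under the simultaneous exchanges $P\leftrightarrow j$, $\Phi\leftrightarrow A$, $u\leftrightarrow w$ and $\Delta_+\leftrightarrow-\Delta_-$. These map the two pairing types onto each other.

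To eliminate $\Phi$ and $A$ we introduce

$$
F_\pm=\frac{\gamma_\pm f_\pm}{d_\pm},\qquad\tilde G=\frac{F_++F_--1}{s}.\tag{14}
$$

Since $\Delta_\pm^2b_\pm^2/d_\pm=(F_\pm-f_\pm)/s$, eliminating $\Phi$ simply replaces $f_+$ by $F_+$ in the $(P,j)$ block, including in $G$. Eliminating $A$ likewise replaces $f_-$ by $F_-$. The remaining $2\times2$ matrix is inverted with the help of

$$(F_++q^2\tilde G)(F_-+q^2\tilde G)-\omega^2q^2\tilde G^2=F_+F_-+q^2\tilde G .$$

The result is

$$
\boxed{\ \Pi(\omega)=\frac{F_+(1+wF_-)+(1+w)\,q^2\tilde G}{(1+uF_+)(1+wF_-)+\kappa\, q^2\tilde G}\ }\tag{15}
$$

The denominator equals $uw\det M/(d_+d_-)$.

At $\omega=0$ we have $\chi_{PP}=1-f_-$ and $\chi_{jj}=1-f_+$, with $0\le f_\pm\le1$. The stability conditions therefore become

$$
\gamma_++\frac{(1+w)\,q^2b_+}{1+w-wf_+}>0,\qquad \gamma_-+\frac{(1+u)\,q^2b_-}{1+u-uf_-}>0\qquad\text{at }s=-q^2 .\tag{16}
$$

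They always hold for $\Gamma\ge0$. The lower limit that they impose on $\Gamma$ tends to $-\infty$ as $q/\Omega\to\infty$, because $q^2b_\pm$ grows like $\ln|q/\Omega|$.

## IV. Analytical discussion of the collective modes

To treat both pairing types together, we put

$$
(u_1,u_2)=\begin{cases}(u,w),&\Delta_1\Delta_2>0,\\(w,u),&\Delta_1\Delta_2<0,\end{cases}\qquad y=\frac{q^2}{\Omega^2}.
$$

### A. Gaps of equal size

For $r=0$ one of the functions $f_\pm$ vanishes, and the other is $f=\alpha/(\sin\alpha\cos\alpha)$. With $\omega_0^2=\Omega^2\Gamma$, the pole of (15) obeys

$$
\omega^2=(1+u_1)\left[(1+u_2)q^2+\frac{\omega_0^2}{1+c\,\omega_0^2}\right],\qquad c=\frac{1-1/f}{s}.\tag{17}
$$

Setting $c=0$ gives the leading terms of the formulas of Ref. [5] for both pairing types. For $\Gamma=u=w=0$ one recovers the result $\omega=|q|$ of Ref. [10]. The decoupled, optically inactive mode satisfies $\alpha\cot\alpha=-\Gamma$.

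For intralayer pairing and $w=0$, Eq. (16) reduces to $\Gamma>-(q/\omega_t)\operatorname{artanh}(q/\omega_t)$. As a rough check we insert the values of Ref. [5]: $N_0(V_\parallel+J)=-0.324$, $|q|\approx61$ meV and $\Delta\approx1.76\,k_BT_c\approx23.5$ meV. This gives $N_0J\lesssim0.06$, the coupling at which their numerical phase mode was found to pass through zero.

### B. Number of modes

For arbitrary gaps, consider the quadratic polynomial

$$
Q(\Gamma)=\big[u_1(\Gamma+r\lambda)-1\big]\big[(1+u_2r\lambda)\Gamma+u_2\lambda^2\big]+\kappa y\,(\Gamma^2+\Gamma-\lambda^2).\tag{18}
$$

Its leading coefficient is $Q_2=u_1(1+u_2r\lambda)+\kappa y$. We exclude the boundary cases $Q_2=0$ and $Q(\Gamma)=0$.

*The roots $\Gamma_1\le\Gamma_2$ of $Q$ are real, and the number of undamped modes of a stable state is*

$$
\boxed{\ n=\Theta(\Gamma_1-\Gamma)+\Theta(\Gamma_2-\Gamma)+\Theta(-Q_2).\ }\tag{19}
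$$

To prove this we evaluate (10) at the threshold. By the exchange symmetry of (13), it suffices to find $n_+(M)$ for $|\Delta_+|=\Omega$.

As $s\to\Omega^2$, we have $B\to\infty$ and $(\Omega^2-s)B\to0$. Hence

$$
M_{\Phi\Phi}\to+\infty,\quad F_+\to-\Gamma-r\lambda,\quad b_-\to B_0,\quad f_-\to r\lambda,\quad d_-\to\Gamma .
$$

We eliminate $\Phi$, which supplies one positive eigenvalue. Up to signs of the basis vectors, the remaining matrix for $(P,j,A)$ tends to

$$
R=\begin{pmatrix}
\frac1{u_1}-r\lambda-\Gamma-y(1+\Gamma)&-\sqrt{y(1+y)}\,(1+\Gamma)&-\lambda\sqrt y\\
-\sqrt{y(1+y)}\,(1+\Gamma)&\frac1{u_2}+r\lambda-y(1+\Gamma)&-\lambda\sqrt{1+y}\\
-\lambda\sqrt y&-\lambda\sqrt{1+y}&-\Gamma
\end{pmatrix}.\tag{20}
$$

Its determinant is $Q/uw\neq0$, so (10) gives $n=n_+(R)-\Theta(w)$.

The matrix $-\partial R/\partial\Gamma$ is constant, positive semidefinite and of rank two. Its null vector $e=(\sqrt y,-\sqrt{1+y},0)$ satisfies $e\cdot Re=Q_2/uw$. Eliminating $e$ leaves a symmetric $2\times2$ matrix $R'-\Gamma R''$ with $R''$ positive definite. The determinant of such a matrix has two real roots, and the matrix has one positive eigenvalue for each root above $\Gamma$. Therefore

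$$
n_+(R)=\Theta(Q_2/w)+\Theta(\Gamma_1-\Gamma)+\Theta(\Gamma_2-\Gamma).
$$

For $w<0$ this is (19). For $w>0$ we have $Q_2>0$, and (19) follows again. For $w=0$ the matrix $R$ is $2\times2$ from the start, with determinant $Q/u$ and with $-\partial R/\partial\Gamma$ positive definite. This completes the proof.

Three consequences follow.

**Three modes.** These require $w<0$, and they do occur. Take intralayer pairing with $r=0$, $\kappa<0$ and large $y$. Then $Q_2<0$, and the roots are $0$ and $(1-\kappa y)/(u+\kappa y)\to-1$. The stability limit lies below both roots once $y$ is large enough.

**At most one mode for $w\ge0$ and $\Gamma>0$.** Here $Q_2>0$, and

$$Q(0)=\lambda^2[u_2(u_1r\lambda-1)-\kappa y].$$

If $Q(0)\le0$, then $\Gamma_1\le0$. If $Q(0)>0$, then $u_1r\lambda>1$. In that case $Q'(0)>0$, and both roots are negative.

**Optical activity.** For $w=0$ and $r>0$ every mode is optically active. A null vector with $v_P=0$ would satisfy $d_+v_\Phi=d_-v_A=0$. Since $d_+\ne d_-$, one of $v_\Phi$ and $v_A$ vanishes. The row $P$ of (13) then forces the other to vanish as well.

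### C. Strong Coulomb interaction

We take $w=0$; other values follow from (18) in the same way. As $u\to\infty$, the root $\Gamma_2$ decreases to a limit $\Gamma_c$, the larger root of

$$
(1+y)\Gamma^2+(y+r\lambda)\Gamma-y\lambda^2=0\qquad(\Delta_1\Delta_2>0),\tag{21}
$$

$$
y\Gamma^2+(y-r\lambda)\Gamma-(1+y)\lambda^2=0\qquad(\Delta_1\Delta_2<0).\tag{22}
$$

For $r=0$ we get $\Gamma_c=0$. For $r>0$ the constant term is negative, so $\Gamma_c>0$.

*If the gaps differ in size and $0\le\Gamma<\Gamma_c$, there is exactly one undamped, optically active mode for every strength of the Coulomb interaction.*

The matrix $M$ has the required positive eigenvalue already at $1/u=0$, so the mode stays a finite distance below the threshold. For $\Gamma>\Gamma_c$ the mode is expelled at a finite $u$. There $1/u$ equals the left-hand side of (21) or (22) divided by $\Gamma$.

Below the smaller root of (21) or (22), two optically active modes survive at $u=\infty$. For large $y$ this root has a finite limit, so that such states are stable by (16).

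For $|\Delta_2|=3|\Delta_1|$ and $|q|=\Omega$, one finds $\Gamma_c\approx0.18$ for equal signs and $\Gamma_c\approx0.49$ for opposite signs. By (4), the surviving mode at $J=0$ requires

$$
0\le\nu<\frac{1-r^2}{2r^2}\,\Gamma_c\quad(\Delta_1\Delta_2>0),\qquad
0\le-\nu<\frac{1-r^2}{2}\,\Gamma_c\quad(\Delta_1\Delta_2<0).\tag{23}
$$

The first bound tends to $1/2$ as $r\to0$. Weakly coupled bands therefore have this mode even when their gaps differ only slightly. An attractive $J$ is allowed as long as (4) stays below $\Gamma_c$.

For intralayer pairing the binding is weak. Let $r\to0$ with $\Gamma$ of order $r^2$. Then $F_+=O(r^2)$ and $F_-\simeq r^2/(\Gamma+\alpha\cot\alpha)$. At $u=\infty$ the mode condition is $\omega^2F_++q^2(F_--1)=0$, which gives

$$
\omega_t^2-\omega^2\simeq\frac{4\Omega^2}{\pi^2}\,(r^2-\Gamma)^2 .\tag{24}
$$

For interlayer pairing the binding need not be weak. At fixed $r>0$ and $y\to0$, $\Gamma_c$ diverges. The mode then tends to the solution of $\alpha\tan\alpha=\Gamma$, independently of $u$.

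In both cases a mode at $\omega_n$ contributes to $\operatorname{Im}\Pi$ the term

$$\frac{\pi v_P^2}{u^2\,v\cdot M'(\omega_n)v}\,\delta(\omega-\omega_n).$$

The line remains sharp, but its weight falls as $u^{-2}$.

## V. Momentum-dependent hopping

### A. Variation across the Fermi surface

In Ref. [5] the two bands have different effective masses. This corresponds to $t_k=t+\eta\xi$ with $\xi=\epsilon_k-\mu$. We show that (13) is the limit of that model.

Fix $\Delta_1$, $\Delta_2$, $\nu$ and $\Gamma$, and let $\omega_c\to\infty$, choosing $W$, $\bar V$, $J$ and $\eta$ so that (2) and (4) hold. Since

$$
\frac{I_2-I_1}{N_0}=\ln\left|\frac{\Delta_1}{\Delta_2}\right|-2\eta\ln\frac{\omega_c}{\Omega}+o(1),
$$

Eq. (5) is solved by $\eta=O(1/\ln\omega_c)$ for any gap ratio. The couplings tend to zero, so $w\to0$ and $q\to2t$.

On compact frequency intervals below $\omega_t$, the factors $c_P$ and $c_j$ are $O(1/|\xi|)$ for large $|\xi|$, uniformly in $\eta$. All bubbles except $\chi_{AA}$ and $\chi_{\Phi\Phi}$ therefore converge by dominated convergence. For those two we use the exact form (A3), whose weight falls as $|\xi|^{-3}$. The change $4\eta q\xi+4\eta^2\xi^2$ of $q^2$ contributes $O(\eta)+O(\eta^2\ln\omega_c)$, which tends to zero.

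Now let $r>0$ and $0\le\Gamma<\Gamma_c$. Choose $\omega_1<\omega_t$ above the mode at $u=\infty$. For sufficiently large $\omega_c$, the finite model is stable and also has $n(\omega_1)\ge1$ at $1/u=0$. By (10) it then has a mode below $\omega_1$ for all $\bar v\ge0$. The condition for $v_P=0$ does not involve $u$, so optical activity persists as well.

The surviving mode is therefore a property of the Hamiltonian (1) at finite cut-off.

### B. Variation along the Fermi surface

Let the splitting $q(\varphi)$ be a Lipschitz function of the position on the Fermi surface, not identically zero. Appendix A applies at each $\varphi$. Hence $M$ is the Fermi-surface average $\langle\cdots\rangle$ of (13), with $s=\omega^2-q(\varphi)^2$.

For $r=0$, one of $A$ and $\Phi$ still decouples. Anisotropy of this kind does not mix amplitude and phase. We consider $r=0$ and $\Gamma\ge0$. The decoupled diagonal element is then negative and gives no mode.

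Put $q_0=\min|q|$, so that $\omega_t^2=\Omega^2+q_0^2$, and define

$$
h(\varphi)=(q^2-q_0^2)\,G(\omega_t^2-q^2),
$$

with $h=0$ where $|q|=q_0$. By (A6), $0\le h<1$. We shall use the identity $\omega^2G=f-1+q^2G$.

#### 1. Intralayer pairing, $\Delta_1=\Delta_2$

*For $w\ge0$ and any anisotropy, there is no undamped mode if*

$$
u\ge\frac{\Omega^2}{\langle q^2(1-h)\rangle}.\tag{25}
$$

Deleting the row and column $j$ lowers $n_+$ by at most one. By (10) it therefore suffices to treat $w=0$. The relevant elements are

$$
M_{PP}=\frac1u+\langle f+q^2G\rangle,\qquad M_{P\Phi}=\frac{\omega\langle f\rangle}{\Omega},\qquad M_{\Phi\Phi}=\frac{\langle sf\rangle}{\Omega^2}-\Gamma .
$$

A mode below $\omega$ requires this block to be positive definite. Since $\Gamma\ge0$, that implies

$$
\begin{aligned}
\frac{\langle sf\rangle}{u}&>\omega^2\langle f\rangle^2-\langle f+q^2G\rangle\langle sf\rangle\\
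&=\langle f\rangle\langle q^2-q^4G\rangle+\langle q^2G\rangle\langle q^2f\rangle\\
&\ge\langle f\rangle\big\langle q^2[1-(q^2-q_0^2)G]\big\rangle\ \ge\ \langle f\rangle\langle q^2(1-h)\rangle .
\end{aligned}\tag{26}
$$

The last step uses that $G$ increases with $s$. Because $\langle sf\rangle\le\Omega^2\langle f\rangle$, Eq. (26) contradicts (25).

For constant $q$ and $\Gamma=w=0$ the bound (25) is attained. In the absence of spin-orbit coupling, this proves the expulsion found numerically in Refs. [5,9].

#### 2. Interlayer pairing, $\Delta_1=-\Delta_2$

*If $q(\varphi)$ has a zero, there is an undamped mode for every $u$, provided that $w\le0$ or*

$$
\frac1w>\Gamma+\frac{\langle q^2(1-h)\rangle}{\Omega^2}+\frac{\langle q(1-h)\rangle^2}{\Omega^2\langle h\rangle}.\tag{27}
$$

*If $w>0$ and the inequality is strictly reversed, the mode is expelled at a finite $u$.*

Take $\Delta_-=\Omega$. The threshold is now $\omega_t=\Omega$, and there $f$ behaves as $\pi\Omega/2|q|$ near the zero of $q$. Since $q$ is Lipschitz, $\langle1/|q|\rangle$ diverges. Thus, as $\omega\to\Omega$,

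$$
M_{AA}=\frac{\langle sf\rangle}{\Omega^2}-\Gamma\to+\infty,\qquad M_{PP}\to\frac1u+\langle h\rangle>0 ,
$$

while $M_{PA}=-\langle qf\rangle/\Omega$ stays bounded. The $(P,A)$ block becomes positive definite, even at $1/u=0$. By (10) this settles the case $w\le0$.

For $w>0$ we replace the basis vector $j$ by $e=(\omega/\Omega)j+A$. The divergent terms cancel in all elements involving $e$. The element $M_{eA}$ stays bounded, and

$$
M_{ee}\to\frac1w-\Gamma-\frac{\langle q^2(1-h)\rangle}{\Omega^2},\qquad M_{Pe}\to-\frac{\langle q(1-h)\rangle}{\Omega}.
$$

By (10), a mode exists if the limiting $(P,e)$ block is positive definite, and none exists if that block has a negative eigenvalue. At $1/u=0$, positive definiteness is the condition (27). This proves the statement.

The mechanism is simple. For interlayer pairing, the pair states at a node of $q$ have $c_P=0$. They can be bound without charging the layers.

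Condition (27) always holds in the weak coupling limit. For $J=0$ and $|q|\ll\Omega$ it reduces to $|V_\parallel|>|V_\perp|/2$. For $w=0$ and $q\ge0$ the mode is optically active, since $M_{PA}\neq0$.

If we put $w=0$ and $u=\infty$, and then take $|q|\ll\Omega$, the frequency obeys

$$
(f-1)\left(f-\frac{\Gamma\Omega^2}{\omega^2}\right)=f^2\,\frac{\langle q\rangle^2}{\langle q^2\rangle}.\tag{28}
$$

For $q\propto\cos^22\varphi$ on a circular Fermi surface and $\Gamma\to0$, this gives $f=3$ and $\omega\approx0.91\,\Omega$.

## VI. Conclusions

The ladder equations of a superconducting double layer have the elementary solution (15) at zero temperature and for wide bands. It replaces the expansions of Ref. [5] for equal gaps and covers unequal gaps, which were treated there numerically. The stability boundary and the number of undamped modes follow in closed form.

A strong Coulomb interaction need not remove all modes from the gap when the Josephson coupling is zero or attractive. It does remove them for intralayer pairing with equal gaps and $w\ge0$, whatever the anisotropy of the hopping. A difference between the gaps opens a range of couplings in which an optically active mode survives for every Coulomb strength. Interlayer pairing combined with nodes of the band splitting has the same effect. For gaps of equal size, a sharp c-axis line below the threshold at strong Coulomb interaction thus distinguishes interlayer from intralayer pairing in this model.

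These statements concern clean s-wave double layers with an attractive odd pairing channel, within the conserving ladder approximation. The surviving lines are weak at large $u$ and can lie close to the threshold. Their broadening by impurities, temperature or higher-order processes has not been investigated here.

## Appendix A: Matrix elements

The addition theorems give, for every $k$,

$$
Ec_P-qc_j=\Delta_+c_\Phi,\qquad Ec_j-qc_P=-\Delta_-c_A .
$$

With $S=E^2-q^2$ it follows that

$$
Sc_P=E\Delta_+c_\Phi-q\Delta_-c_A,\qquad Sc_j=q\Delta_+c_\Phi-E\Delta_-c_A .\tag{A1}
$$

Since $S=\Delta_1^2+\Delta_2^2+2E_1E_2+2\xi_1\xi_2$, we also have

$$
4E_1E_2\,c_\Phi^2=S-\Delta_-^2,\qquad4E_1E_2\,c_A^2=S-\Delta_+^2 .\tag{A2}
$$

For equal gaps, the first of these is the identity used in Ref. [10].

Using $\sum_kE/4E_1E_2=(I_1+I_2)/2$, we obtain for any dispersion

$$
M_{\Phi\Phi}=-\Gamma+\frac1{N_0}\sum_k\frac{E}{4E_1E_2}\,\frac{\omega^2-q^2-\Delta_-^2}{E^2-\omega^2}.\tag{A3}
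$$

The same formula holds for $M_{AA}$ with $\Delta_+$ in place of $\Delta_-$. All sums now converge without a cut-off.

For constant $q$ we put $\xi_{1,2}=\xi\mp q/2$ and change variables from $\xi$ to $S$. In the analogy between quasiparticles and Dirac fermions [11], this is the usual invariant-mass representation of a bubble with two different masses.

The function $E(\xi)$ is strictly convex, and $dE/d\xi=2c_Ac_\Phi$. Each $S>\Omega^2$ is reached twice, with opposite signs of $c_Ac_\Phi$. On the two branches $Ec_Ac_\Phi\,|d\xi|=\pm dS/4$. Hence all terms proportional to $c_Ac_\Phi$ cancel, and in particular $M_{A\Phi}=0$.

By (A2), the two branches together give

$$
\frac{E\,|d\xi|}{4E_1E_2}\ \to\ \rho\,dS,\qquad\rho=\frac{1}{2\sqrt{(S-\Delta_+^2)(S-\Delta_-^2)}} .
$$

We insert (A1) into (8) and use $E^2-\omega^2=S-s$ and $E^2=S+q^2$. This yields (13), with

$$
B=\int_{\Omega^2}^\infty\frac{\rho\,dS}{S-s},\qquad b_\pm=\int_{\Omega^2}^\infty\frac{\rho\,(S-\Delta_\mp^2)\,dS}{S(S-s)},\tag{A4}
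$$

$$
G=\int_{\Omega^2}^\infty\frac{m(S)\,dS}{S-s},\qquad m=\rho\,\frac{\Delta_+^2(S-\Delta_-^2)+\Delta_-^2(S-\Delta_+^2)}{S^2}.\tag{A5}
$$

The positive weight $m$ is the derivative of $[(1-\Delta_+^2/S)(1-\Delta_-^2/S)]^{1/2}$, so it integrates to one. Thus $f_+(0)+f_-(0)=1$, and partial fractions give (12). It also follows that $G$ increases with $s$ and that

$$
0<(\Omega^2-s)\,G<1\qquad(s<\Omega^2).\tag{A6}
$$

Finally, the substitution $x^2=(S-\Omega^2)/(S-r^2\Omega^2)$ gives

$$
B=\int_0^1\frac{dx}{\Omega^2-s+(s-r^2\Omega^2)x^2},
$$

which is (11).

## Appendix B: Counting of modes

The argument combines the Birman–Schwinger principle [12] with the relation between stability and positive norm in the random phase approximation [13].

The matrix $M(\omega)$ is real, symmetric and analytic for $0\le\omega<\omega_t$. Stability means that $M(0)$ is nonsingular and has $1+\Theta(w)$ positive eigenvalues. Equation (10) follows if every eigenvalue passes through zero upwards. We therefore show that $v\cdot M'(\omega)v>0$ whenever $M(\omega)v=0$, $v\neq0$ and $\omega>0$.

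Write $\int$ for $N_0^{-1}\sum_k$, and put

$$
X=v_Pc_P+v_Ac_A,\qquad Y=v_jc_j+v_\Phi c_\Phi,\qquad x=\frac{EX+\omega Y}{E^2-\omega^2}.
$$

Differentiation of (8) gives

$$
v\cdot M'v=2\int \frac{x\,(Y+\omega x)}{E} .
$$

Let $L$ be the $(j,\Phi)$ block of $M(0)$, and let $\beta=\omega\int(c_j,c_\Phi)\,x/E$. The rows $j$ and $\Phi$ of $Mv=0$ read $L\,(v_j,v_\Phi)^T=-\beta$. Hence

$$
\frac\omega2\,v\cdot M'v=\omega^2\int\frac{x^2}{E}-\beta\cdot L^{-1}\beta .\tag{B1}
$$

These integrals converge in the wide-band limit as well.

The function $x$ cannot vanish identically. If it did, then $\beta=0$, so $v_j=v_\Phi=0$ and $X=0$. The row $P$ would then give $v_P=0$, and hence $v=0$. At $1/u=0$ the same conclusion follows from the linear independence of $c_P$ and $c_A$.

For $w\le0$, stability makes $L$ negative definite, so (B1) is positive. For $w>0$, the Schur complement of $L_{jj}$ is negative, and the Schwarz inequality gives

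$$
\beta\cdot L^{-1}\beta\le\frac{\beta_j^2}{L_{jj}}\le\frac{\chi_{jj}(0)}{1/w+\chi_{jj}(0)}\;\omega^2\int\frac{x^2}{E}.
$$

So (B1) is again positive, which proves (10).
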